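\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Barr}{\overline{\mathsf{T}}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\muL}{\mu\mathcal{L}_{\Lambda}}
\newcommand{\moss}{\mu\mathcal{L}^{\mathsf{T}}_{L}}
\newcommand{\lit}{\mathrm{lit}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\pfclaim}{\smallskip\noindent\emph{Proof of the claim.} }

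\title{Which Coalgebraic Fixpoint Logics Have\\ Uniform Interpolation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a coalgebraic fixpoint logic has uniform interpolation. For any set functor and any set of monotone modalities, it does so if and only if its one-step fragment has uniform Lyndon interpolation. Likewise, it has Craig interpolation if and only if its one-step fragment has Lyndon interpolation. If there are finitely many modalities, or the functor preserves finite sets, all these properties coincide. For the Moss-style logic of a diagonal-preserving lax extension of such a functor, the criterion is that the extension preserves composition of full relations between finite sets. This is strictly weaker than the quasi-functoriality assumed by Marti, Seifan and Venema. Both directions are proved with automata.
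\end{abstract}

\section{Introduction}

Much of the model theory of the modal $\mu$-calculus rests on its translation into parity automata \cite{JW}. This translation extends to coalgebras, both for fixpoint logics built on Moss' modality $\nabla$ \cite{Ven,KV} and for those built on monotone predicate liftings \cite{CKP,FLV}. The second family includes the graded, probabilistic, monotone and alternating-time $\mu$-calculi. In this paper we use automata to find out which of these logics have interpolation.

A \emph{Craig interpolant} for an entailment $\varphi\vDash\psi$ is a formula $\iota$ in the letters shared by $\varphi$ and $\psi$ such that $\varphi\vDash\iota\vDash\psi$. A \emph{Lyndon} interpolant also respects the polarities of these letters. A \emph{uniform} interpolant \cite{Pitts} depends only on $\varphi$ and the shared vocabulary. Combining the two refinements gives uniform Lyndon interpolation \cite{Kur}.

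D'Agostino and Hollenberg \cite{DH} proved uniform interpolation for the modal $\mu$-calculus by projecting automata; for Lyndon interpolation see \cite{AL}. Two sufficient conditions are known for coalgebraic fixpoint logics. Marti, Seifan and Venema \cite{MSV} treat the Moss-style logic $\moss$ of a functor $\T$ with a quasi-functorial lax extension $L$ that preserves diagonals. Enqvist and Venema \cite{EV} treat sets of predicate liftings that have a disjunctive basis.

For logics without fixpoints and with finitely many modalities, Seifan, Schr\"oder and Pattinson \cite{SSP} derive uniform interpolation from a one-step form of Craig interpolation. They relate this property to weak preservation of pullbacks of finite surjections. One might expect their criterion to carry over to fixpoint logics, but it does not (Example~\ref{ex:twist}). What is missing is control of polarities.

Let $\T$ be any set functor, $\Lambda$ any set of monotone predicate liftings closed under duals, and $\muL$ the associated fixpoint logic. A \emph{one-step} formula is a fixpoint-free formula in which every letter lies under exactly one modality. Our main result, Theorem~\ref{main}, says that
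\begin{center}
\emph{$\muL$ has uniform interpolation iff the one-step formulas\\ have uniform Lyndon interpolation,}
\end{center}
and that the same holds with Craig interpolation on the left and Lyndon interpolation on the right. In both cases $\muL$ then has the Lyndon version of the property as well. The proof has two parts.
\begin{itemize}
\item[(i)] One-step Lyndon interpolants suffice to project automata (Section~\ref{sec:suff}). The plan follows \cite{DH,MSV}, but needs neither a relation lifting nor a disjunctive normal form.
\item[(ii)] Ordinary interpolants for certain least fixpoint formulas yield one-step Lyndon interpolants (Section~\ref{sec:nec}). Here the truth values of letters are encoded by the stages at which states enter a fixpoint. An automaton can use such information only monotonically.
\end{itemize}
When $\T$ preserves finite sets and $\Lambda$ is separating, the criterion becomes a condition on relation liftings (Theorem~\ref{finite}). This gives the exact form of the theorem of \cite{MSV} (Corollary~\ref{cor:moss}). Among the applications are a logic that satisfies neither of the two earlier sufficient conditions, the alternating-time $\mu$-calculus, and two probabilistic $\mu$-calculi, one with and one without interpolation.

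\medskip\noindent\textbf{Overview.} Section~2 collects background on functors and relation liftings, and Section~3 on the logics and their automata. Sections~\ref{sec:suff} and~\ref{sec:nec} contain the two automata constructions. Section~\ref{sec:main} derives the main theorem and its applications.

\section{Preliminaries}

\subsection{Set Functors and Modalities}

Throughout, $\T$ is an arbitrary endofunctor on the category of sets. We write $\Pw X$ for the power set of $X$. Operations on tuples $\bar U$ of sets act componentwise.

An $n$-ary \emph{predicate lifting} $\lambda$, or \emph{modality}, is a family of maps $\lambda_X:(\Pw X)^n\to\Pw\T X$ that is natural: for $f:X\to Y$ we have $\T f(\tau)\in\lambda_Y(\bar U)$ iff $\tau\in\lambda_X(f^{-1}[\bar U])$. It is \emph{monotone} if every $\lambda_X$ is monotone in each argument. Its \emph{dual} sends $\bar U$ to $\T X\setminus\lambda_X(X\setminus\bar U)$.

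A \emph{signature} is a set $\Lambda$ of monotone predicate liftings closed under duals. We fix one. It is \emph{separating} if, for finite $X$, any two elements of $\T X$ are distinguished by some set $\lambda(\bar U)$ with $\lambda\in\Lambda$. In that case, because of the duals, $\tau=\rho$ as soon as every such set containing $\tau$ contains $\rho$.

\subsection{Relation Lifting}

We write $R;R'$ for the composition of relations, $R^\circ$ for the converse, $R[U]$ for the image of a set, and $\Delta$ for the diagonal. A relation $R\subseteq X\times Y$ is \emph{full} if its domain is $X$ and its range is $Y$. The \emph{Barr lifting} of $R$ is
\[\Barr R=\{(\T\pi_1(\gamma),\T\pi_2(\gamma))\mid\gamma\in\T R\}.\]
It is full whenever $R$ is. One always has $\Barr(R;R')\subseteq\Barr R;\Barr R'$. Equality holds for full relations between finite sets if $\T$ weakly preserves pullbacks of surjections between finite sets, as one sees by pulling back $R\to Y\leftarrow R'$.

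A \emph{lax extension} $L$ of $\T$ sends each $R\subseteq X\times Y$ to a relation $LR\subseteq\T X\times\T Y$. It is required to be monotone, to commute with converse, and to satisfy $LR;LR'\subseteq L(R;R')$ and $\T f\subseteq Lf$. These conditions imply $\Barr R\subseteq LR$ and
\begin{equation}\label{eq:nat}
L(f;R;g^\circ)=\T f;LR;(\T g)^\circ
\end{equation}
for maps $f,g$; see \cite{MV,G1}. We say that $L$ \emph{preserves diagonals} if $L\Delta=\Delta$. It is \emph{quasi-functorial} if $LR;LR'=L(R;R')\cap(\mathrm{Dom}\,LR\times\mathrm{Rng}\,LR')$ for all $R,R'$.

Every $\Gamma\subseteq\Lambda$ also lifts relations \cite{GS,MV}:
\[(\tau,\rho)\in L_\Gamma R\quad\text{iff}\quad \tau\in\lambda(\bar U)\text{ implies }\rho\in\lambda(R[\bar U]),\text{ for all }\lambda\in\Gamma\text{ and all }\bar U.\]

\begin{lem}\label{lem:push}
Let $(\tau,\rho)\in L_\Gamma R$, and let $f,g$ be maps such that $(x,y)\in R$ implies $(f(x),g(y))\in R'$. Then $(\T f(\tau),\T g(\rho))\in L_\Gamma R'$. In particular $\Barr R'\subseteq L_\Gamma R'$.
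\end{lem}
\begin{proof}
Use naturality, monotonicity and $R[f^{-1}[U]]\subseteq g^{-1}[R'[U]]$. For the last statement take $R=\Delta$ and $\tau=\rho$.
\end{proof}

\section{Coalgebraic Fixpoint Logic and Automata}

\subsection{Coalgebraic Fixpoint Logic}

Fix a countably infinite set $\Prop$ of letters. The formulas of $\muL$ are given by
\[\varphi::=p\mid\neg p\mid\bot\mid\top\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\lambda(\varphi,\dots,\varphi)\mid\mu p.\varphi\mid\nu p.\varphi,\]
where $\lambda\in\Lambda$ and bound letters are not negated. Negation is defined by dualizing. We write $\var(\varphi)$ for the set of free letters of $\varphi$, and $\lit(\varphi)$ for the set of literals $p$ and $\neg p$ that occur freely in it.

A \emph{model} $\mathbb S=(S,\sigma,V)$ consists of a coalgebra $\sigma:S\to\T S$ and a map $V:S\to\Pw\Prop$. A state $s$ satisfies $\lambda(\varphi_1,\dots,\varphi_n)$ iff $\sigma(s)\in\lambda([\![\varphi_1]\!],\dots,[\![\varphi_n]\!])$. The other clauses are the usual ones. We write $\varphi\vDash\psi$ if every state of every model that satisfies $\varphi$ also satisfies $\psi$.

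For a set $Q$ of literals and $c,c'\subseteq\Prop$, put $c\le_Qc'$ if every literal of $Q$ that is true in $c$ is true in $c'$. Formulas are monotone in their literals: if $V(s)\le_{\lit(\varphi)}V'(s)$ for all $s$, then the truth set of $\varphi$ under $V$ is contained in its truth set under $V'$.

\begin{lem}\label{lem:mix}
If $c_1\le_Qc_2$ and $Q_1\cap Q_2\subseteq Q$, then there is $c\subseteq c_1\cup c_2$ with $c_1\le_{Q_1}c\le_{Q_2}c_2$.
\end{lem}
\begin{proof}
On letters where $c_1$ and $c_2$ agree, let $c$ agree with both. For any other letter, let $\ell$ be its literal that is true in $c_1$ and false in $c_2$. Then $\ell\notin Q$. Let $c$ follow $c_2$ on this letter if $\ell\notin Q_1$. Otherwise $\ell\notin Q_2$, and we let $c$ follow $c_1$.
\end{proof}

\begin{dfn}
A set $F$ of formulas has \emph{Lyndon interpolation} if for all $\varphi,\psi\in F$ with $\varphi\vDash\psi$ there is $\iota\in F$ with $\varphi\vDash\iota\vDash\psi$ and $\lit(\iota)\subseteq\lit(\varphi)\cap\lit(\psi)$.

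It has \emph{uniform Lyndon interpolation} if for every $\varphi\in F$ and every finite set $Q$ of literals there is $\iota\in F$ with $\lit(\iota)\subseteq Q$ and $\varphi\vDash\iota$, such that $\iota\vDash\psi$ for all $\psi\in F$ with $\varphi\vDash\psi$ and $\lit(\varphi)\cap\lit(\psi)\subseteq Q$.

\emph{Craig interpolation} and \emph{uniform interpolation} are defined in the same way, with letters in place of literals.
\end{dfn}

Each Lyndon property implies its plain version, and each uniform property implies its non-uniform version.

\subsection{One-Step Logic}

A \emph{one-step formula} is a lattice combination of formulas $\lambda(\pi_1,\dots,\pi_n)$, where the $\pi_i$ are lattice combinations of literals. Lattice combinations may use $\bot$ and $\top$. A one-step formula $\alpha$ is \emph{positive over} a set $A$ of letters if $\lit(\alpha)\subseteq A$. We say that $\Lambda$ has \emph{one-step (uniform) Lyndon interpolation} if the set of one-step formulas has (uniform) Lyndon interpolation.

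One-step formulas can be evaluated in \emph{one-step models} $(X,\tau,m)$, where $\tau\in\T X$ and $m:X\to\Pw\Prop$ is a \emph{marking}. A state $s$ of a model satisfies $\alpha$ iff $(S,\sigma(s),V)\Vdash\alpha$.

Let $A$ be a finite set containing the letters under consideration. By naturality, $(X,\tau,m)$ can be replaced by the image of $\tau$ in $\T\Pw A$ under $x\mapsto m(x)\cap A$, with the identity marking. Conversely, each element of $\T\Pw A$ gives a model on $\Pw A$ with constant coalgebra map. So entailment between one-step formulas can be tested on the elements $\tau\in\T\Pw A$, for which we write $\tau\Vdash\alpha$.

\begin{lem}\label{lem:pres}
Let $(\tau,\rho)\in L_\Gamma R$, and suppose that $m(x)\le_Qm'(y)$ for all $(x,y)\in R$. Then every one-step formula with modalities in $\Gamma$ and literals in $Q$ that holds in $(X,\tau,m)$ holds in $(Y,\rho,m')$.
\end{lem}
\begin{proof}
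For a lattice combination $\pi$ of literals in $Q$ we have $R[\,[\![\pi]\!]_m]\subseteq[\![\pi]\!]_{m'}$.
\end{proof}

Let $\Gamma$ and $Q$ be finite. Up to equivalence of the $\pi_i$, there are finitely many formulas $\lambda(\pi_1,\dots,\pi_n)$ with $\lambda\in\Gamma$ and literals in $Q$. For each one-step model of $\alpha$, take the conjunction of those that are true in it, and let $\alpha^{\Gamma,Q}$ be the disjunction of these finitely many conjunctions. Then $\alpha\vDash\alpha^{\Gamma,Q}$ and $\lit(\alpha^{\Gamma,Q})\subseteq Q$.

\begin{lem}\label{lem:strong}
Let $A$ be a finite set containing the letters of $\alpha$ and $Q$. If $\tau_2\in\T\Pw A$ satisfies $\alpha^{\Gamma,Q}$, then there is $\tau_1\in\T\Pw A$ with $\tau_1\Vdash\alpha$ and $(\tau_1,\tau_2)\in L_\Gamma(\le_Q)$.
\end{lem}
\begin{proof}
Choose $\tau_1\Vdash\alpha$ whose conjunction holds at $\tau_2$. For $U\subseteq\Pw A$, the set ${\le_Q}[U]$ contains $U$ and is defined by $\bigvee_{B\in U}\bigwedge\{\ell\in Q\mid\ell\text{ is true in }B\}$. So for $\lambda\in\Gamma$, $\tau_1\in\lambda(\bar U)$ implies $\tau_1\in\lambda({\le_Q}[\bar U])$, and hence $\tau_2\in\lambda({\le_Q}[\bar U])$.
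\end{proof}

For a finite set $K$ we often take fresh letters $q_k$ ($k\in K$) and form the mutually exclusive \emph{selectors} $[k]=q_k\wedge\bigwedge_{k'\ne k}\neg q_{k'}$. Different sets $K$ use different fresh letters.

\subsection{Coalgebraic Automata}

\begin{dfn}
An \emph{automaton} over a finite set $P$ of letters is a tuple $\mathbb A=(A,\Theta,\Omega,a_I)$. Here $A$ is a finite set of states, which we treat as fresh letters, $a_I\in A$, and $\Omega:A\to\omega$. For $a\in A$ and $c\subseteq P$, $\Theta(a,c)$ is a one-step formula that is positive over $A$.
\end{dfn}

The \emph{acceptance game} of $\mathbb A$ on a model $\mathbb S$ is given by the following table.
\begin{center}
\begin{tabular}{|l|c|l|c|}
\hline
Position & Player & Moves & Priority\\ \hline
$(s,a)$ & $\exists$ & $m:S\to\Pw A$ with $(S,\sigma(s),m)\Vdash\Theta(a,V(s)\cap P)$ & $\Omega(a)$\\
$m$ & $\forall$ & $(t,b)$ with $b\in m(t)$ & $0$\\ \hline
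\end{tabular}
\end{center}
A player who cannot move loses. An infinite match is won by $\exists$ iff the highest priority occurring infinitely often is even. The automaton \emph{accepts} $(\mathbb S,s)$ if $(s,a_I)$ is winning for $\exists$. Positions that are winning for $\exists$ remain so when $\mathbb S$ is embedded in a larger model as a subcoalgebra, since she can leave the new states unmarked.

The \emph{thin game} is the variant in which $\exists$ must mark every $t\in S$ with exactly one state. In both games she has a single positional strategy that wins from all her winning positions \cite{EJ,GTW}.

\subsection{Logic vs.\ Automata}

We use the effective translations between formulas and automata \cite{FLV,EV}.

\begin{fact}\label{fact}
\begin{itemize}
\item[(1)] Every formula with letters in $P$ is equivalent to an automaton over $P$.
\item[(2)] Every automaton is equivalent to a formula. Suppose that $Q$ is a set of literals over $P$ and that $\Theta(a,c)=\bigvee\{\theta_{a,c'}\mid c'\subseteq P,\ c'\le_Qc\}$ for all $a$ and $c$. Then the formula can be chosen with literals in $Q$.
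\end{itemize}
\end{fact}

The second sentence of (2) is read off from the usual translation. It solves the equations
\[a=\bigvee_{c'\subseteq P}\Bigl(\bigwedge\{\ell\in Q\mid\ell\text{ is true in }c'\}\wedge\theta_{a,c'}\Bigr)\]
by binding and substituting the letters $a$ in order of priority, and these operations create no new free literals.

The next lemma is the standard first half of a simulation theorem; compare \cite{JW,KV,EV}. It needs no assumption on $\Lambda$.

\begin{lem}\label{lem:thin}
For every formula $\varphi$ with letters in $P$ there is an automaton $\mathbb D$ over $P$, with initial state $d_I$, such that the following are equivalent for all $(\mathbb S,s)$: $s$ satisfies $\varphi$; $\mathbb D$ accepts $(\mathbb S,s)$; $\exists$ wins the thin game of $\mathbb D$ from $(s,d_I)$.
\end{lem}
\begin{proof}
Let $\mathbb A=(A,\Theta,\Omega,a_I)$ be equivalent to $\varphi$. A \emph{trace} through a sequence $R_0R_1\dots$ of relations on $A$ is a sequence $a_0a_1\dots$ with $(a_i,a_{i+1})\in R_i$ for all $i$. The sequences all of whose traces satisfy the parity condition form an $\omega$-regular language. Take a deterministic parity automaton $(Z,\delta,\Omega_Z,z_I)$ for it \cite{GTW}. The states of $\mathbb D$ are the pairs $(R,z)\in\Pw(A\times A)\times Z$, with priority $\Omega_Z(z)$. We put $d_I=(\{(a_I,a_I)\},z_I)$ and
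\[\Theta_{\mathbb D}((R,z),c)=\bigwedge_{a\in\mathrm{Rng}\,R}\Theta(a,c)\Bigl[b\mapsto\bigvee\{(R',\delta(z,R))\mid(a,b)\in R'\}\Bigr].\]

Suppose that $\mathbb A$ accepts, and let $(m_{t,a})$ be a positional winning strategy. In the thin game, at $(t,(R,z))$, let $\exists$ mark each $u$ with $(R_u,\delta(z,R))$, where
\[R_u=\{(a,b)\mid a\in\mathrm{Rng}\,R,\ b\in m_{t,a}(u)\}.\]
This preserves the property that $(t,a)$ is winning for all $a\in\mathrm{Rng}\,R$, and it is a legal move. Every trace comes from a match that follows $(m_{t,a})$, so she wins. A win in the thin game is a win in the ordinary game.

Suppose finally that $\mathbb D$ accepts. In the game of $\mathbb A$, at $(t,a)$, let $\exists$ keep a shadow match of $\mathbb D$ that follows her winning strategy and is at a position $(t,(R,z))$ with $a\in\mathrm{Rng}\,R$. If that strategy gives $m$, she marks $u$ with all $b$ such that $(R',\delta(z,R))\in m(u)$ for some $R'\ni(a,b)$. This is legal. When $\forall$ picks $(u,b)$, she continues the shadow match with such an $R'$. The states of $\mathbb A$ that are visited form a trace through the shadow match, so she wins.
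\end{proof}

\section{Automata Can Be Projected}\label{sec:suff}

\begin{thm}\label{thm:suff}
If $\Lambda$ has one-step Lyndon interpolation, then $\muL$ has Lyndon interpolation. If $\Lambda$ has one-step uniform Lyndon interpolation, then $\muL$ has uniform Lyndon interpolation.
\end{thm}

\begin{proof}
Fix a formula $\varphi$ and a finite set $Q$ of literals. Let $P$ be a finite set containing their letters, and let $\mathbb D=(D,\Theta,\Omega,d_I)$ be the automaton of Lemma~\ref{lem:thin} for $\varphi$.

We first discard useless states. Consider the following parity game on $D$. At $d$, which has priority $\Omega(d)$, $\exists$ picks $c\subseteq P$ and a nonempty $N\subseteq D$ such that $(N,\tau,d'\mapsto\{d'\})\Vdash\Theta(d,c)$ for some $\tau\in\T N$. Then $\forall$ picks an element of $N$. Let $D_0$ be the winning region of $\exists$.

If $(s,d)$ is winning for $\exists$ in the thin game on some model, then $d\in D_0$. Indeed, she can copy her strategy, taking for $N$ the set of states used in her marking. So if $d_I\notin D_0$, then $\varphi$ is unsatisfiable and $\bot$ is an interpolant. Assume from now on that $d_I\in D_0$.

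A positional winning strategy $d\mapsto(c_d,N_d)$, with witnesses $\tau_d$, gives a model $\mathbb W$ on $W=\{w_d\mid d\in D_0\}$. The state $w_d$ satisfies the letters in $c_d$, and its successor structure is the image of $\tau_d$ under $d'\mapsto w_{d'}$. Every position $(w_d,d)$ is winning for $\exists$ in the ordinary game of $\mathbb D$: she marks $w_{d'}$ with $d'$ for each $d'\in N_d$, and marks nothing else. This model plays the role of the witnessing coalgebra of \cite{MSV}.

For $d\in D_0$ and $c\subseteq P$, let $\alpha_{d,c}$ arise from $\Theta(d,c)$ by replacing $d'$ with $d'\wedge[d']$ if $d'\in D_0$, and with $\bot$ otherwise. Below we choose one-step formulas $\theta_{d,c}$ that are positive over $D_0$ and satisfy $\alpha_{d,c}\vDash\theta_{d,c}$. Given these, define the automaton $\mathbb I=(D_0,\Theta_{\mathbb I},\Omega,d_I)$ by
\[\Theta_{\mathbb I}(d,c)=\bigvee\{\theta_{d,c'}\mid c'\subseteq P,\ c'\le_Qc\}.\]
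By Fact~\ref{fact} it is equivalent to a formula $\iota$ with $\lit(\iota)\subseteq Q$.

\claim{1} $\varphi\vDash\iota$.

\pfclaim If $s$ satisfies $\varphi$, then $\exists$ has a winning strategy in the thin game of $\mathbb D$, and it uses only states in $D_0$. Suppose that at $(t,d)$ it prescribes $u\mapsto\{f(u)\}$, and put $c=V(t)\cap P$. The marking $u\mapsto\{f(u),q_{f(u)}\}$ satisfies $\alpha_{d,c}$, hence $\theta_{d,c}$. The letters $q_{d'}$ do not occur in $\theta_{d,c}$, so the same strategy is legal and winning for $\mathbb I$. This proves Claim~1.

\medskip
Now let $\varphi\vDash\psi$ and $\lit(\varphi)\cap\lit(\psi)\subseteq Q$. Let $\mathbb E=(E,\Theta',\Omega',e_I)$ be the automaton of Lemma~\ref{lem:thin} for $\neg\psi$, over a set $P'$ of letters. Take selectors for the set $E\times\Pw D_0$. For $e\in E$, $c'\subseteq P'$ and $K\subseteq E\times\Pw D_0$, put
\[\beta_{e,c',K}=\Theta'(e,c')\Bigl[e'\mapsto\bigvee_{N:\,(e',N)\in K}\Bigl([(e',N)]\wedge\bigwedge_{d'\in D_0\setminus N}\neg d'\Bigr)\Bigr].\]
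We want the following to hold for all $d,c,e,c',K$:
\begin{equation}\label{eq:dag}
\text{if }\theta_{d,c}\wedge\beta_{e,c',K}\text{ is satisfiable, then so is }\alpha_{d,c}\wedge\beta_{e,c',K}.
\end{equation}
Observe that $\lit(\alpha_{d,c})\cap\lit(\neg\beta_{e,c',K})\subseteq D_0$.
\begin{itemize}
\item Under one-step uniform Lyndon interpolation, let $\theta_{d,c}$ be a uniform Lyndon interpolant of $\alpha_{d,c}$ for the set of literals $D_0$. Then $\iota$ does not depend on $\psi$, and \eqref{eq:dag} holds for every $\psi$.
\item Under one-step Lyndon interpolation, $\psi$ is given in advance and $Q=\lit(\varphi)\cap\lit(\psi)$. Let $\theta_{d,c}$ be the conjunction of Lyndon interpolants for the finitely many entailments $\alpha_{d,c}\vDash\neg\beta_{e,c',K}$ that hold. Again \eqref{eq:dag} holds.
\end{itemize}
In both cases the next claim finishes the proof.

\claim{2} $\iota\vDash\psi$.

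\pfclaim Suppose that a state $s_0$ of $\mathbb S=(S,\sigma,V)$ satisfies $\iota\wedge\neg\psi$. Fix positional winning strategies for $\exists$ on $\mathbb S$: markings $m_{s,d}:S\to\Pw D_0$ for the game of $\mathbb I$, and maps $f_{s,e}:S\to E$ for the thin game of $\mathbb E$. Let $G$ be the set of triples $(s,d,e)$ such that $(s,d)$ and $(s,e)$ are winning in the respective games.

We define a coalgebra map $\sigma^*$ and two valuations $V_1,V_2$ on $S^*=G\uplus S\uplus W$. On $S$ and $W$ we keep the given coalgebra maps, and let both $V_1$ and $V_2$ be the given valuations.

Let $x=(s,d,e)\in G$. Write $m=m_{s,d}$, $f=f_{s,e}$, $c'=V(s)\cap P'$ and $K=\{(f(t),m(t))\mid t\in S\}$. There is $c\subseteq P$ with $c\le_QV(s)$ and $(S,\sigma(s),m)\Vdash\theta_{d,c}$. The marking $t\mapsto m(t)\cup\{q_{(f(t),m(t))}\}$ satisfies $\theta_{d,c}\wedge\beta_{e,c',K}$. By \eqref{eq:dag}, the formula $\alpha_{d,c}\wedge\beta_{e,c',K}$ has a one-step model $(Y,\tau,n)$.

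For $y\in Y$, let $d_y$ be the state $d'\in D_0$ such that $d'\wedge[d']$ holds at $y$, if there is one. Let $(e_y,N_y)$ be the pair $(e',N)\in K$ such that $[(e',N)]\wedge\bigwedge_{d'\in D_0\setminus N}\neg d'$ holds at $y$, if there is one. Both are unique when they exist, and if both exist then $d_y\in N_y$. When $e_y$ exists, choose $t_y\in S$ with $f(t_y)=e_y$ and $m(t_y)=N_y$. Define $g:Y\to S^*$ by
\[g(y)=\begin{cases}(t_y,d_y,e_y)&\text{if both $d_y$ and $e_y$ exist,}\\ t_y&\text{if only $e_y$ exists,}\\ w_{d_y}&\text{if only $d_y$ exists,}\\ s&\text{otherwise.}\end{cases}\]
The triple in the first case lies in $G$, because $d_y\in m(t_y)$ and $e_y=f(t_y)$. Put $\sigma^*(x)=\T g(\tau)$, $V_1(x)=c$ and $V_2(x)=V(s)$.

Consider the ordinary game of $\mathbb D$ on $(S^*,\sigma^*,V_1)$. At $(x,d)$, let $\exists$ mark each $u$ with $\{d_y\mid g(y)=u,\ d_y\text{ exists}\}$. This is legal by naturality and monotonicity, since $(Y,\tau,n)\Vdash\alpha_{d,c}$. Then $\forall$ moves either to a position $(w_{d'},d')$, which is winning for $\exists$, or to a position $((t,d',e'),d')$ with $d'\in m(t)$. A match that stays in $G$ forever projects to a match of $\mathbb I$ that follows her winning strategy and has the same priorities. So she wins from $(x,d)$.

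Likewise, in the ordinary game of $\mathbb E$ on $(S^*,\sigma^*,V_2)$, at $(x,e)$ she marks each $u$ with $\{e_y\mid g(y)=u,\ e_y\text{ exists}\}$. Then $\forall$ moves either to a winning position $(t,f(t))$ in the copy of $\mathbb S$, or to a position $((t,d',f(t)),f(t))$. A match that stays in $G$ projects to one that follows her winning strategy for $\mathbb E$. So she wins from $(x,e)$.

Hence $x_0=(s_0,d_I,e_I)$ satisfies $\varphi$ under $V_1$ and $\neg\psi$ under $V_2$. Moreover $V_1(u)\le_QV_2(u)$ for all $u\in S^*$. Lemma~\ref{lem:mix} gives a valuation $V^*$ with $V_1(u)\le_{\lit(\varphi)}V^*(u)\le_{\lit(\psi)}V_2(u)$ for all $u$. Under $V^*$ the state $x_0$ satisfies $\varphi$, and therefore $\psi$. So it satisfies $\psi$ under $V_2$, a contradiction.
\end{proof}

\begin{rem}\label{rem:eff}
The construction is effective if one-step satisfiability is decidable and one-step interpolants are computable. Indeed, $(c,N)$ is a legal move at $d$ in the game defining $D_0$ iff $\Theta(d,c)$ is satisfiable after replacing each $d'\in N$ by $[d']$ and all other states by $\bot$.
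\end{rem}

\section{Automata Yield One-Step Interpolants}\label{sec:nec}

We now turn to the converse. The first step shows that an automaton orders the states of a model in such a way that a worse state can be replaced by a better one. The ranks in the proof are a variant of the signatures used for parity games \cite{EJ}.

\begin{lem}\label{lem:rank}
Let $\mathbb A$ be an automaton over $P$ with modalities in $\Gamma$, and let $\mathbb S$ be a model. There is a preorder $\preceq$ on $S$ with the following properties.
\begin{itemize}
\item[(1)] For every sequence $s_0,s_1,\dots$ in $S$ there are $i<j$ with $s_i\preceq s_j$.
\item[(2)] Let $\mathbb S'=(S',\sigma',V')$ be a model and $Z\subseteq S\times S'$. Suppose that for every $(t,s)\in Z$ there is $t'\preceq t$ with $V(t')\cap P=V'(s)\cap P$ and $(\sigma(t'),\sigma'(s))\in L_\Gamma Z$. If $(t,s)\in Z$ and $\mathbb A$ accepts $(\mathbb S,t)$, then $\mathbb A$ accepts $(\mathbb S',s)$.
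\end{itemize}
\end{lem}
\begin{proof}
Fix a positional winning strategy $(m_{t,a})$ for $\exists$ on $\mathbb S$. On her winning positions put $(t,a)\to(u,b)$ iff $b\in m_{t,a}(u)$.

For each odd priority $k$ of $\mathbb A$, write $v>_kw$ if there is a path from $v$ to $w$ on which the highest priority, disregarding the last position, is $k$. There is no infinite chain $v_0>_kv_1>_k\cdots$, since the strategy is winning. So we can define ordinals $\rho_k(v)=\sup\{\rho_k(w)+1\mid v>_kw\}$. They satisfy
\begin{equation}\label{eq:rank}
(t,a)\to(u,b)\text{ and }\Omega(a)\le k\quad\text{imply}\quad\rho_k(t,a)\ge\rho_k(u,b),
\end{equation}
and the inequality is strict if $\Omega(a)=k$.

Put $t'\preceq t$ if, whenever $(t,a)$ is winning, $(t',a)$ is winning and $\rho_k(t',a)\le\rho_k(t,a)$ for all $k$. This preorder is induced by a map into a finite product of well-orders, so (1) follows from Dickson's lemma.

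For (2), at a position $(s,a)$ on $\mathbb S'$ let $\exists$ keep a \emph{shadow} $t$ such that $(t,s)\in Z$ and $(t,a)$ is winning. She takes $t'\preceq t$ as in the hypothesis and plays
\[m'(s')=\bigcup\{m_{t',a}(u)\mid(u,s')\in Z\}.\]
This is legal by Lemma~\ref{lem:pres}. If $\forall$ picks $(s',b)$, the new shadow is some $u$ with $(u,s')\in Z$ and $(t',a)\to(u,b)$.

Suppose that the highest priority occurring infinitely often in such a match is an odd number $k$. By \eqref{eq:rank} and the definition of $\preceq$, the value $\rho_k$ of the shadow position eventually never increases, and it decreases infinitely often. This is impossible, so $\exists$ wins.
\end{proof}

Next we need to code binary trees as models. This is possible except in a degenerate case, which we treat directly.

\begin{dfn}
Let $X$ be finite and $\gamma\in\T X$. A point $x\in X$ is \emph{essential} for $\gamma$ if $\gamma\in\lambda(\bar U)$ and $\gamma\notin\lambda(\bar U\setminus\{x\})$ for some $\lambda\in\Lambda$ and some $\bar U$. We call $\Lambda$ \emph{branching} if some such $\gamma$ has two distinct essential points.
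\end{dfn}

If $x$ is not essential then, by monotonicity, whether $\gamma\in\lambda(\bar U)$ does not depend on which of the $U_i$ contain $x$.

\begin{prop}\label{prop:deg}
If $\Lambda$ is not branching, then it has one-step uniform Lyndon interpolation.
\end{prop}
\begin{proof}
Given $\alpha$ and $Q$, let $\Gamma$ consist of the modalities of $\alpha$ and their duals. Suppose that $\alpha\vDash\beta$ and $\lit(\alpha)\cap\lit(\beta)\subseteq Q$. We show that $\alpha^{\Gamma,Q}\vDash\beta$. Let $A$ contain all letters involved, let $\tau_2\in\T\Pw A$ satisfy $\alpha^{\Gamma,Q}$, and take $\tau_1$ from Lemma~\ref{lem:strong}.

Write $\tau_k\cdot B$ for the image of $\tau_k$ under the constant map $\Pw A\to\Pw A$ with value $B$. Choose $B_k\in\Pw A$ such that no other point is essential for $\tau_k$. Then $\tau_k$ and $\tau_k\cdot B_k$ satisfy the same one-step formulas.

The formula $\lambda(\bar\pi)$ holds at $\tau_k\cdot B$ iff $\lambda(\bar\varepsilon)$ holds at $\tau_k$, where $\varepsilon_i\in\{\bot,\top\}$ is the value of $\pi_i$ at $B$. By Lemma~\ref{lem:pres} and closure under duals, $\tau_1$ and $\tau_2$ agree on these formulas $\lambda(\bar\varepsilon)$ for $\lambda\in\Gamma$. Hence $\tau_2\cdot B_1\Vdash\alpha$. There are two cases.
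\begin{itemize}
\item[(i)] For each $\lambda\in\Gamma$, the value of $\lambda(\bar\varepsilon)$ at $\tau_2$ is independent of $\bar\varepsilon$. Then $\tau_2\cdot B_2$ also satisfies $\alpha$, hence $\beta$.
\item[(ii)] For some $\lambda\in\Gamma$, $\lambda(\top,\dots,\top)$ is true and $\lambda(\bot,\dots,\bot)$ is false at $\tau_2$. Then $\lambda(\ell,\dots,\ell)$ holds at $\tau_k$ iff $\ell$ is true in $B_k$. So $B_1\le_QB_2$ by Lemma~\ref{lem:pres}. Lemma~\ref{lem:mix} gives $B$ with $B_1\le_{\lit(\alpha)}B\le_{\lit(\beta)}B_2$. Then $\tau_2\cdot B$ satisfies $\alpha$, hence $\beta$, and so $\tau_2\cdot B_2\Vdash\beta$.
\end{itemize}
In both cases $\tau_2\Vdash\beta$.
\end{proof}

\begin{thm}\label{thm:nec}
Let $\Lambda$ be branching, let $\alpha$ be a one-step formula, and let $Q$ be a finite set of literals. There are a formula $\varphi$ and a finite set $P$ of letters with the following property. For every one-step formula $\beta$ with $\alpha\vDash\beta$ and $\lit(\alpha)\cap\lit(\beta)\subseteq Q$, there is a formula $\psi$ such that:
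\begin{itemize}
\item[(1)] $\varphi\vDash\psi$ and $\var(\varphi)\cap\var(\psi)\subseteq P$;
\item[(2)] if $\mathbb A$ is an automaton over $P$ with modalities in a finite set $\Gamma$, and $\varphi\vDash\mathbb A\vDash\psi$, then $\alpha^{\Gamma,Q}\vDash\beta$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\gamma\in\T X$ have distinct essential points $x_0,x_1$, witnessed by $\lambda_0,\bar U^0$ and $\lambda_1,\bar U^1$. Let $P$ consist of letters $\mathsf{end}$, $\mathsf{test}$ and $r_x$ for $x\in X$.

Put $\bigcirc\chi=\lambda_0(\chi,\dots,\chi)$. By monotonicity, $\gamma\in\lambda_0(X,\dots,X)$ and $\gamma\notin\lambda_0(\emptyset,\dots,\emptyset)$. So if $\sigma(u)$ is the image of $\gamma$ under the constant map with value $s$, then $u$ satisfies $\bigcirc\chi$ iff $s$ satisfies $\chi$.

A \emph{pair node with components} $(s_0,s_1)$ is a state $u$ that comes with its own auxiliary states $u_x$ ($x\in X$) such that:
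\begin{itemize}
\item $\sigma(u)$ is the image of $\gamma$ under $x\mapsto u_x$;
\item $u_x$ satisfies $r_x$ and no other letter;
\item $\sigma(u_x)$ is the image of $\gamma$ under the constant map with value $s_1$ if $x=x_1$, and with value $s_0$ otherwise.
\end{itemize}
For $k\in\{0,1\}$ put $\langle k\rangle\chi=\lambda_k(\chi_1,\chi_2,\dots)$. Here $\chi_i$ is the disjunction of the letters $r_x$ for $x\in U^k_i\setminus\{x_k\}$, together with $r_{x_k}\wedge\bigcirc\chi$ if $x_k\in U^k_i$. A pair node satisfies $\langle k\rangle\chi$ iff its component $s_k$ satisfies $\chi$.

Write $Q=\{\ell_0,\dots,\ell_{n-1}\}$, take a fresh letter $z$, and put $\zeta_k=\langle1\rangle^k\langle0\rangle z$. For each letter $a$ of $\alpha$, $\beta$ or $Q$ take two fresh copies $a'$ and $a''$, and extend this notation to literals. Define $\alpha^*$ and $\beta^*$ by substituting for literals as follows.
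\begin{center}
\begin{tabular}{l|cc}
 & $\ell=\ell_k\in Q$ & $\ell\notin Q$\\ \hline
in $\alpha$, replace $\ell$ by & $\ell'\wedge\zeta_k$ & $\ell'$\\
in $\beta$, replace $\ell$ by & $\ell''\vee\zeta_k$ & $\ell''$
\end{tabular}
\end{center}
Both formulas are positive in $z$. Let
\begin{align*}
\varphi&=\mu z.\ \mathsf{end}\vee(\neg\mathsf{test}\wedge\langle0\rangle z\wedge\langle1\rangle z)\vee(\mathsf{test}\wedge\alpha^*),\\
\psi&=\mu z.\ \mathsf{end}\vee(\neg\mathsf{test}\wedge\langle0\rangle z\wedge\langle1\rangle z)\vee(\mathsf{test}\wedge\beta^*).
\end{align*}
Then $\varphi$ does not depend on $\beta$, and the shared letters lie in $P$.

\claim{1} $\varphi\vDash\psi$.

\pfclaim It suffices to show $\alpha^*\vDash\beta^*$, with $z$ free. At a state $u$ of any model, call a literal of $\alpha$ \emph{required} if its substitute in $\alpha^*$ holds at $u$. Call a literal of $\beta$ \emph{forbidden} if its substitute in $\beta^*$ fails at $u$.

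Two opposite literals are never both required, and never both forbidden. No literal is both required and forbidden: it would be some $\ell_k$, and $\zeta_k$ would be both true and false at $u$. So there is a marking $m$ that, at each state, makes the required literals true and the forbidden ones false. If $s$ satisfies $\alpha^*$, then $(S,\sigma(s),m)$ satisfies $\alpha$ by monotonicity, and hence $\beta$. By monotonicity again, $s$ satisfies $\beta^*$. This proves Claim~1, and with it (1).

\medskip
For (2), suppose that $\varphi\vDash\mathbb A\vDash\psi$ but $\alpha^{\Gamma,Q}\nvDash\beta$. Let $A$ be the set of letters of $\alpha$, $\beta$ and $Q$. Lemma~\ref{lem:strong} gives $\tau_1,\tau_2\in\T\Pw A$ with
\[\tau_1\Vdash\alpha,\qquad\tau_2\nVdash\beta,\qquad(\tau_1,\tau_2)\in L_\Gamma(\le_Q).\]
We build a model $\mathbb S$ from the following states and their auxiliary states. A letter is true only where this is specified.
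\begin{itemize}
\item A state $o$ satisfies $\mathsf{end}$, and $\sigma(o)$ is the image of $\gamma$ under the constant map with value $o$.
\item For $j\in\omega$ put $h_{j,0}=o$. For $k<j$, let $h_{j,k+1}$ be a pair node with components $(g_{kj},h_{j,k})$. Write $h_j=h_{j,j}$.
\item For $i<j$, the state $g_{ij}$ satisfies $\mathsf{test}$, and $\sigma(g_{ij})$ is the image of $\tau_1$ under $B\mapsto v^{B,0}_{ij}$.
\item For $i<j$, $B\subseteq A$ and $k\le n$, the state $v^{B,k}_{ij}$ is a pair node. For $k<n$ its components are $(h_i,v^{B,k+1}_{ij})$ if $\ell_k$ is true in $B$, and $(h_j,v^{B,k+1}_{ij})$ otherwise. For $k=n$ they are $(o,o)$. The state $v^{B,0}_{ij}$ satisfies $a'$ and $a''$ for all $a\in B$.
\end{itemize}
Thus $h_j$ is a list of the tests $g_{ij}$ with $i<j$. Each $v_{ij}^{B,0}$ is a list that codes ``true'' by $h_i$ and ``false'' by $h_j$. For any value of $z$,
\begin{equation}\label{eq:read}
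v^{B,0}_{ij}\text{ satisfies }\zeta_k\quad\text{iff}\quad\begin{cases}h_i\text{ satisfies }z&\text{when $\ell_k$ is true in $B$,}\\ h_j\text{ satisfies }z&\text{when $\ell_k$ is false in $B$.}\end{cases}
\end{equation}

\claim{2} In $\mathbb S$, every $h_j$ satisfies $\varphi$.

\pfclaim Interpret $z$ by the fixpoint $[\![\varphi]\!]$, which contains $o$, and use induction on $j$. Let $i<j$. By \eqref{eq:read} and the induction hypothesis, if a literal of $\alpha$ is true in $B$, then its substitute holds at $v^{B,0}_{ij}$. Since $\tau_1\Vdash\alpha$, the state $g_{ij}$ satisfies $\alpha^*$, hence $\varphi$. It follows that $h_{j,0},\dots,h_{j,j}$ satisfy $\varphi$. This proves Claim~2.

\medskip
Apply Lemma~\ref{lem:rank} to $\mathbb A$ and $\mathbb S$, and fix $i<j$ with $h_i\preceq h_j$. Let $\mathbb S'$ differ from $\mathbb S$ only at the single state $g_{ij}$, where $\sigma'(g_{ij})$ is the image of $\tau_2$ under $B\mapsto v^{B,0}_{ij}$.

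\claim{3} In $\mathbb S'$, the state $h_j$ does not satisfy $\psi$.

\pfclaim Let $C=\{g_{ij}\}\cup\{h_{j,k}\mid i<k\le j\}$, so that $h_j\in C$. Interpret $z$ by $S\setminus C$. It suffices to show that the body of $\psi$ fails throughout $C$, for then $S\setminus C$ is a prefixed point.

The body fails at each $h_{j,k}\in C$, since this is a pair node with a component in $C$. By \eqref{eq:read} and $h_j\in C$, if a literal of $\beta$ is false in $B$, then its substitute fails at $v^{B,0}_{ij}$. Since $\tau_2\nVdash\beta$, the formula $\beta^*$ fails at $g_{ij}$, and so does the body. This proves Claim~3.

\claim{4} $\mathbb A$ accepts $(\mathbb S',h_j)$.

\pfclaim Let $Z\subseteq S\times S$ consist of the diagonal, the pair $(h_j,h_i)$, and, for all $B\le_QB'$ and $k\le n$, the pair $(v^{B,k}_{ij},v^{B',k}_{ij})$ together with the pairs of their corresponding auxiliary states. We check the hypothesis of Lemma~\ref{lem:rank}(2). For the pair $(h_j,h_i)$ we take $t'=h_i$, and for all other pairs $t'=t$. The letters in $P$ then agree in every case. The condition on $L_\Gamma Z$ follows from Lemma~\ref{lem:push}, as follows.
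\begin{itemize}
\item[(i)] For $(h_j,h_i)$, and for $(s,s)$ with $s\neq g_{ij}$, the two successor structures are equal, and $Z$ contains the diagonal.
\item[(ii)] For $(g_{ij},g_{ij})$, we have $(\tau_1,\tau_2)\in L_\Gamma(\le_Q)$, and $B\le_QB'$ implies $(v^{B,0}_{ij},v^{B',0}_{ij})\in Z$.
\item[(iii)] For the remaining pairs, the two successor structures are images of $\gamma$ under maps that are pointwise related by $Z$. The only point to check concerns the first components of $v^{B,k}_{ij}$ and $v^{B',k}_{ij}$ for $k<n$. Since $B\le_QB'$, these form one of the pairs $(h_i,h_i)$, $(h_j,h_j)$ or $(h_j,h_i)$, and all three lie in $Z$.
\end{itemize}
By Claim~2, $\mathbb A$ accepts $(\mathbb S,h_j)$. As $(h_j,h_j)\in Z$, Claim~4 follows.

\medskip
Claims~3 and~4 contradict $\mathbb A\vDash\psi$.
\end{proof}

\section{Uniform Interpolation for $\muL$}\label{sec:main}

\subsection{The Characterization}

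\begin{thm}[\textbf{Characterization of interpolation}]\label{main}
Let $\T$ be any set functor and $\Lambda$ any signature for $\T$.
\begin{itemize}
\item[(1)] $\muL$ has uniform interpolation iff it has uniform Lyndon interpolation iff $\Lambda$ has one-step uniform Lyndon interpolation.
\item[(2)] $\muL$ has Craig interpolation iff it has Lyndon interpolation iff $\Lambda$ has one-step Lyndon interpolation.
\item[(3)] If $\Lambda$ is finite or $\T$ preserves finite sets, then all six properties are equivalent.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:suff}, for (1) and (2) it remains to derive the one-step properties from uniform interpolation and Craig interpolation, respectively. By Proposition~\ref{prop:deg} we may assume that $\Lambda$ is branching.

(1) Given $\alpha$ and $Q$, take $\varphi$ and $P$ from Theorem~\ref{thm:nec}. Translate a uniform interpolant of $\varphi$ for $P$ into an automaton $\mathbb A$ over $P$, and let $\Gamma$ be its finite set of modalities. For every $\beta$ as in that theorem, the corresponding $\psi$ satisfies $\varphi\vDash\mathbb A\vDash\psi$. So $\alpha^{\Gamma,Q}\vDash\beta$. Thus $\alpha^{\Gamma,Q}$ is a uniform Lyndon interpolant.

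(2) Given $\alpha\vDash\beta$, put $Q=\lit(\alpha)\cap\lit(\beta)$ and argue in the same way, using a Craig interpolant for $\varphi\vDash\psi$.

(3) In both cases there are, up to equivalence, only finitely many one-step formulas with literals in a finite set $Q$. Under one-step Lyndon interpolation, the conjunction of those that follow from $\alpha$ is a uniform Lyndon interpolant.
\end{proof}

For functors that preserve finite sets the criterion has a categorical form. Following \cite{EV}, call $\Lambda$ \emph{Lyndon complete} if, for every monotone predicate lifting $\kappa$ of $\T$, the expression $\kappa(a_1,\dots,a_n)$ is equivalent to a positive one-step formula with modalities in $\Lambda$.

\begin{thm}\label{finite}
Suppose that $\T$ preserves finite sets and $\Lambda$ is separating. The following are equivalent.
\begin{itemize}
\item[(a)] $\muL$ has any one, and hence all, of the four interpolation properties.
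\item[(b)] $L_\Lambda R=\Barr R$ for every full relation $R$ between finite sets.
\item[(c)] $\T$ weakly preserves pullbacks of surjections between finite sets, and $\Lambda$ is Lyndon complete.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem~\ref{main}, (a) is equivalent to one-step Lyndon interpolation. In (b) only the inclusion $\subseteq$ is at issue. It holds for the full relation between empty sets by separation, so below $R\subseteq X\times Y$ is nonempty, with $X$ and $Y$ disjoint.

For $X$ finite and $\tau\in\T X$, regard the elements of $X$ as letters. Let $\chi_\tau$ be the conjunction of all formulas $\lambda(\bigvee U_1,\dots,\bigvee U_n)$ with $\tau\in\lambda(\bar U)$. Up to equivalence this conjunction is finite. A one-step model $(W,\gamma,m)$ satisfies $\chi_\tau$ iff $(\tau,\gamma)\in L_\Lambda\{(x,w)\mid x\in m(w)\}$. If it does, and $f:W\to X$ satisfies $m(w)\subseteq\{f(w)\}$ for all $w$, then $\T f(\gamma)=\tau$ by separation.

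(a)$\Rightarrow$(b). Let $(\tau,\rho)\in L_\Lambda R$, and put
\[\alpha=\chi_\tau\Bigl[x\mapsto[x]\wedge\bigwedge_{y:\,(x,y)\notin R}\neg y\Bigr],\qquad\beta=\chi_\rho\bigl[y\mapsto[y]\wedge y\bigr].\]
Then $(X,\tau,x\mapsto R[\{x\}]\cup\{q_x\})\Vdash\alpha$ and $(Y,\rho,y\mapsto\{y,q_y\})\Vdash\beta$. If $\alpha\vDash\neg\beta$ held, a Lyndon interpolant would contain only literals $\neg y$. It would be true in the first model and false in the second, contradicting Lemma~\ref{lem:pres}.

So $\alpha\wedge\beta$ has a one-step model $(W,\gamma,m)$. At each $w\in W$, the substitutes of at most one $x$ and at most one $y$ hold, and if both exist then $(x,y)\in R$. As $R$ is full, we can choose $h(w)\in R$ having this $x$ and this $y$ as coordinates whenever they exist. Then $\T h(\gamma)$ projects to $\tau$ and $\rho$.

(b)$\Rightarrow$(a). Let $\alpha\vDash\beta$ have letters in $A$, and put $Q=\lit(\alpha)\cap\lit(\beta)$. As $\T\Pw A$ is finite, there is a finite $\Gamma$ with $L_\Gamma(\le_Q)=L_\Lambda(\le_Q)$ on it. Let $\tau_2\Vdash\alpha^{\Gamma,Q}$, and take $\tau_1$ from Lemma~\ref{lem:strong}. The relation $\le_Q$ is full, so some $\gamma\in\T(\le_Q)$ projects to $\tau_1$ and $\tau_2$. By Lemma~\ref{lem:mix}, choose for each $B_1\le_QB_2$ a set $h(B_1,B_2)$ with $B_1\le_{\lit(\alpha)}h(B_1,B_2)\le_{\lit(\beta)}B_2$. Then $\T h(\gamma)$ satisfies $\alpha$, hence $\beta$, and so $\tau_2\Vdash\beta$. Thus $\alpha^{\Gamma,Q}$ is a Lyndon interpolant.

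(b)$\Rightarrow$(c). Let $f,g$ be surjections between finite sets with $\T f(\tau)=\T g(\rho)$. Their pullback $R=f;g^\circ$ is full. If $\tau\in\lambda(\bar U)$, then $\T f(\tau)\in\lambda(f[\bar U])$, and so $\rho\in\lambda(R[\bar U])$. Thus $(\tau,\rho)\in L_\Lambda R=\Barr R$, which is weak preservation of the pullback.

Next, let $\kappa$ be monotone and $A=\{a_1,\dots,a_n\}$. The set $K\subseteq\T\Pw A$ defined by $\kappa(a_1,\dots,a_n)$ is upward closed under $\Barr(\subseteq)=L_\Lambda(\subseteq)$. So it is defined by the positive formula $\bigvee_{\tau\in K}\chi_\tau[B\mapsto\bigwedge B]$.

(c)$\Rightarrow$(b). Let $(\tau,\rho)\in L_\Lambda R$ and $A=X\cup Y$. Define injections into $\Pw A$ by $e(x)=\{x\}$ and $m(y)=R^\circ[\{y\}]\cup\{y\}$. Then $e(x)\subseteq m(y)$ iff $(x,y)\in R$. Let
\[K=\{\xi\in\T\Pw A\mid(\T e(\tau),\xi)\in\Barr(\subseteq)\}.\]
By weak preservation, $\Barr(\subseteq)$ is transitive, so $K$ is upward closed under it. Therefore the predicate lifting that sends $(U_a)_{a\in A}$ to the preimage of $K$ under $\T(w\mapsto\{a\mid w\in U_a\})$ is monotone. By Lyndon completeness, $K$ is defined by a positive formula. As $\T e(\tau)\in K$, Lemma~\ref{lem:pres} gives $\T m(\rho)\in K$. So some $\gamma\in\T(\subseteq)$ projects to $\T e(\tau)$ and $\T m(\rho)$.

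Since $R$ is full, there is a map $h$ from the relation $\subseteq$ to $R$ such that $h(B,B')$ has first coordinate $x$ whenever $B=e(x)$, and second coordinate $y$ whenever $B'=m(y)$. If $\tau\in\lambda(\bar U)$, then $\T e(\tau)\in\lambda(e[\bar U])$, and hence
\[\gamma\in\lambda(\pi_1^{-1}[e[\bar U]])\subseteq\lambda((\pi_1\circ h)^{-1}[\bar U]).\]
By separation, the first projection of $\T h(\gamma)$ is $\tau$. In the same way its second projection is $\rho$.
\end{proof}

Now let $L$ be a lax extension. The logic $\moss$ of \cite{MSV} has Boolean connectives, fixpoints, and formulas $\nabla\alpha$, where $\alpha\in\T F$ for a finite set $F$ of formulas. A state $s$ satisfies $\nabla\alpha$ iff $(\sigma(s),\alpha)\in L(\Vdash)$. Up to notation, this is $\muL$ for the signature consisting of the liftings
\[\nabla_\tau(\bar U)=\{\rho\mid(\rho,\tau)\in L\{(s,i)\mid s\in U_i\}\}\qquad(n\in\omega,\ \tau\in\T n)\]
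and their duals \cite{MV}. These are natural by \eqref{eq:nat}.

\begin{cor}[\textbf{Uniform interpolation for $\moss$}]\label{cor:moss}
Let $\T$ preserve finite sets, and let $L$ be a lax extension that preserves diagonals. Then $\moss$ has Craig interpolation iff it has uniform Lyndon interpolation iff
\begin{equation}\label{eq:full}
LR;LR'=L(R;R')\quad\text{for all full relations $R,R'$ between finite sets.}
\end{equation}
\end{cor}
\begin{proof}
We check that $L_\Lambda=L$ on finite sets. Let $(\tau,\rho)\in LR$. The axioms for converse and composition show that $\tau\in\nabla_\xi(\bar U)$ implies $\rho\in\nabla_\xi(R[\bar U])$. The condition for the dual of $\nabla_\xi$ follows by applying this to $R^\circ$ and the complements of $R[\bar U]$. Conversely, let $(\tau,\rho)\in L_\Lambda R$. We have $\tau\in\nabla_\tau((\{x\})_{x\in X})$, so $\rho\in\nabla_\tau((R[\{x\}])_{x\in X})$. This says that $(\rho,\tau)\in L(R^\circ)$.

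As $L\Delta=\Delta$, it follows that $\Lambda$ is separating. It remains to see that \eqref{eq:full} is equivalent to Theorem~\ref{finite}(b). If \eqref{eq:full} holds and $R$ is full, then $LR=L(\pi_1^\circ);L\pi_2=\Barr R$, because $Lf=\T f$ by \eqref{eq:nat}. If (b) holds, then $L(R;R')=\Barr(R;R')\subseteq LR;LR'$.
\end{proof}

A quasi-functorial $L$ satisfies \eqref{eq:full}, because $LR$ is full when $R$ is. So for functors preserving finite sets we recover the theorem of \cite{MSV}. The interpolants are again computable, provided that $\T$ and $L$ are computable on finite sets. Indeed, the strongest one-step consequence of $\alpha$ with literals in $Q$ is
\[\bigvee_{\tau\in\T\Pw A,\ \tau\Vdash\alpha}\nabla_\tau\Bigl(\bigl(\textstyle\bigwedge\{\ell\in Q\mid\ell\text{ is true in }B\}\bigr)_{B\subseteq A}\Bigr),\]
where $A$ consists of the letters of $\alpha$ and $Q$, and Remark~\ref{rem:eff} applies.

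\subsection{Examples}

\begin{exmp}[Beyond both earlier conditions]\label{ex:MM}
Let $\M X$ be the set of upward closed families of subsets of $X$. Put $(u,v)\in\Mt R$ iff $R[U]\in v$ for all $U\in u$, and $R^\circ[U']\in u$ for all $U'\in v$. This lax extension is quasi-functorial and preserves diagonals \cite{MSV}. It therefore preserves fullness and satisfies \eqref{eq:full}. Hence so does the lax extension $L=\Mt\Mt$ of $\T=\M\M$, and $\moss$ has uniform Lyndon interpolation.

\emph{No diagonal-preserving lax extension of $\M\M$ is quasi-functorial.} Such an extension would agree with $\Barr$, and hence with $L$, on full relations between finite sets. Every relation between finite sets is the restriction of a full one: add to each side a point related to everything. By \eqref{eq:nat}, the extension would then agree with $L$ on all finite sets. So it is enough to refute quasi-functoriality of $L$.

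Let $\eta x$ be the family of sets containing $x$, and $\maj(x_1,x_2,x_3)$ the family of sets containing at least two of the $x_i$. For any relation $R$, we have $(\eta x,\eta y)\in\Mt R$ iff $(x,y)\in R$. Also $(\maj(x_1,x_2,x_3),\eta y)\in\Mt R$ iff at least two of the $x_i$ are related to $y$. On the sets $\{0,1,2,3\}$, $\{a,b,c\}$ and $\{y\}$, take
\[R=\{(1,a),(2,b),(3,b),(3,c)\},\qquad R'=\{(a,y),(c,y)\}.\]
Put $u=\maj(0,1,3)$ and $\xi=\maj(u,\eta2,\eta3)$. Then $(\xi,\eta\eta y)\in L(R;R')$, $(\xi,\eta\eta b)\in LR$ and $(\eta\eta a,\eta\eta y)\in LR'$.

If $(\xi,\eta\eta y)$ were in $LR;LR'$, then $\Mt R;\Mt R'$ would relate $u$ or $\eta2$ to $\eta y$. This fails for $\eta2$, because $(2,y)\notin R;R'$. It fails for $u$, because $(u,v)\in\Mt R$ would give $\{a\}=R[\{0,1\}]\in v$ and then $\{1\}\in u$.

\emph{There is no disjunctive basis either}, as Enqvist and Venema observed for $\M$ itself. With such a basis, every positive one-step formula over $A$ is equivalent to $\delta[B\mapsto\bigwedge B]$ for some $\delta$ that is positive over $\Pw A$ and \emph{disjunctive} \cite{EV}. In particular, if $\delta$ has a one-step model using only the letters in a set $N$, then it has one in which each point carries at most one letter, taken from $N$.

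Let $\Box$ be the composite of the two box modalities, so that $\xi\in\Box U$ iff $\{v\mid U\in v\}\in\xi$, and let $\Diamond$ be its dual. By Lyndon completeness there would be such a $\delta$ for $\Box a\wedge\Diamond b$. This formula holds at $\eta(\maj(1,2,3))$ when $1,2,3$ are marked $\{a\},\{b\},\{a,b\}$. So $\delta$ holds there when $1$ and $2$ are marked with $N=\{\emptyset,\{a\},\{b\}\}$ and $3$ is marked with all letters. Identifying $1$ and $2$, we see that $\delta$ holds at $\eta\eta1$ with the single point marked $N$. Disjunctivity now yields a model of $\Box a\wedge\Diamond b$ in which $a$ and $b$ are disjoint, which is impossible.
\end{exmp}

\begin{exmp}[Fixpoints can destroy interpolation]\label{ex:twist}
Let $\T X=X\times X$. Put $(s,t)\in\heartsuit(U,U')$ iff either $s\in U$ and $t\in U'$, or at least three of the statements $s\in U$, $t\in U$, $s\in U'$, $t\in U'$ hold. Let $\Lambda$ consist of $\heartsuit$ and its dual. This modality is modelled on the twisted lax extension of \cite{G2}.

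The formula $\heartsuit(a,a)\vee\heartsuit(a,\neg a)$ says that the left successor satisfies $a$, and similarly for the right successor. So $\Lambda$ is separating, and as $\T$ preserves pullbacks, the fixpoint-free logic has uniform interpolation \cite{SSP}.

However, with arguments from $\{\bot,a,\top\}$, both $\heartsuit$ and its dual are symmetric in $s$ and $t$. So no positive formula says that the left successor satisfies $a$, and $\Lambda$ is not Lyndon complete. By Theorem~\ref{finite}, $\muL$ does not even have Craig interpolation.
\end{exmp}

\begin{exmp}[The alternating-time $\mu$-calculus]
Fix a finite nonempty set $N$ of agents. Let $\T X$ be the set of game forms with outcomes in $X$, in which each agent has a set of moves $\{0,\dots,k\}$ for some $k$. The modality $[C]$ says that the coalition $C\subseteq N$ can force the outcome into a given set. Write $\langle C\rangle$ for its dual, and identify $\langle N\rangle$ with $[\emptyset]$. This gives the alternating-time $\mu$-calculus \cite{AHK}.

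We use the one-step completeness of the rules of coalition logic \cite{SP,CKP}. A conjunction of formulas $[C]\pi$ and $\langle D\rangle\pi$ is unsatisfiable iff it has a subconjunction with the following properties. It consists of formulas $[C_i]\pi_i$ with pairwise disjoint $C_i$, and at most one formula $\langle D\rangle\pi_0$, where $D\supseteq\bigcup_iC_i$. Its arguments are jointly unsatisfiable.

To interpolate $\alpha\vDash\neg\beta$ we may assume, by distributivity, that $\alpha$ and $\beta$ are such conjunctions. Take a subconjunction of $\alpha\wedge\beta$ as above. After exchanging $\alpha$ and $\beta$ and negating the interpolant if necessary, $\alpha$ contributes only formulas $[C_i]\pi_i$ with $i\in I$. Let $\pi$ be a propositional Lyndon interpolant between $\bigwedge_{i\in I}\pi_i$ and the negated conjunction of the other arguments. Then $[\bigcup_{i\in I}C_i]\pi$ is a Lyndon interpolant. Since $\Lambda$ is finite, the alternating-time $\mu$-calculus has uniform Lyndon interpolation.
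\end{exmp}

\begin{exmp}[Probabilistic $\mu$-calculi]\label{ex:prob}
Let $\T X$ be the set of finitely supported probability distributions on $X$.

\emph{With the modalities $\Pr(\cdot)\ge r$ and $\Pr(\cdot)>r$, as in \cite{CKP}, Craig interpolation fails.} Put
\begin{align*}
\alpha&=\Pr(\neg q\wedge\neg b)\ge\tfrac12\ \wedge\ \Pr((q\wedge\neg b)\vee a)\ge\tfrac12,\\
\beta&=\Pr(\neg q'\wedge\neg a)\ge\tfrac12\ \wedge\ \Pr((q'\wedge\neg a)\vee b)>\tfrac12.
\end{align*}
Then $\alpha$ implies $\Pr(a)\ge\Pr(b)$ and $\beta$ implies $\Pr(b)>\Pr(a)$, so $\alpha\vDash\neg\beta$. Let $a$ and $b$ be disjoint, with probabilities $s,t<\frac14$. Such a distribution can be refined to a model of $\alpha$ if $s=t$, and to a model of $\beta$ if $t>s$. A one-step formula in $a,b$ only compares $s$, $t$ and $s+t$ with finitely many constants. So it cannot separate $(s,s)$ from $(s,s+\varepsilon)$ for suitable $s$ and small $\varepsilon$. Theorem~\ref{main}(2) applies.

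By the max-flow min-cut theorem, this logic with real thresholds is $\moss$ for $L=\Barr$, and $\Barr$ preserves composition. So the theorem in the arXiv version of \cite{MSV} needs a finiteness assumption on $\T$ that is not stated there. The example also conflicts with the claim of \cite{Pat} that all rank-1 logics have interpolation.

\emph{With the modalities $\sum_ir_i\Pr(\cdot_i)\ge r$ and $\sum_ir_i\Pr(\cdot_i)>r$, where all $r_i\ge0$, uniform Lyndon interpolation holds.} It suffices to treat a satisfiable conjunction $\alpha$ of such inequalities. Let $A$ contain the letters of $\alpha$ and $Q$, and let $K\subseteq\mathbb R^{\Pw A}$ be the set of distributions satisfying $\alpha$. Let $C$ be the cone generated by the differences $\delta_{B'}-\delta_B$ of point masses with $B\le_QB'$.

By Fourier--Motzkin elimination, $K+C$ is given by finitely many weak or strict lower bounds on linear forms. These forms are nonnegative on $C$, so their coefficients are $\le_Q$-monotone. On distributions, each is therefore a constant plus a nonnegative combination of probabilities of $\le_Q$-upsets. So $K+C$ is defined by a one-step formula $\theta$ with literals in $Q$.

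If $\rho\Vdash\theta$, then some $\tau\in K$ gives every $\le_Q$-upset at most the probability that $\rho$ gives it. By max-flow min-cut, $(\tau,\rho)\in\Barr(\le_Q)$. As in the step (b)$\Rightarrow$(a) of Theorem~\ref{finite}, $\rho$ then satisfies every one-step consequence of $\alpha$ that shares only literals in $Q$ with $\alpha$. Theorem~\ref{main}(1) applies.
\end{exmp}

\begin{exmp}[Craig without uniform interpolation]
The hypothesis of Theorem~\ref{main}(3) cannot be dropped. Let
\[\T X=\{(n,s,t)\in\omega\times X\times X\mid n\text{ is even or }s=t\}.\]
Let $\Lambda$ consist of the modalities $\mathsf{left}$ and $\mathsf{right}$ for the two successors, the nullary modalities ``the index is $n$'', and their duals.

For each fixed index, one-step Lyndon interpolation reduces to the propositional case. A single interpolant, chosen for an even index, serves for all indices not mentioned in the entailment. So $\muL$ has Lyndon interpolation.

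The formula $\mathsf{left}(q)\wedge\mathsf{right}(\neg q)$ is satisfiable at every even index, and for each odd $n$ it implies that the index is not $n$. A letter-free one-step formula that holds at all even indices fails at only finitely many indices. So one-step uniform Lyndon interpolation fails, and $\muL$ does not have uniform interpolation.
\end{exmp}

\begin{thebibliography}{99}
\small
\bibitem{AL} B.~Afshari and G.~E.~Leigh. Lyndon interpolation for modal $\mu$-calculus. In \emph{Language, Logic, and Computation (TbiLLC 2019)}, Springer, 2022.
\bibitem{AHK} R.~Alur, T.~A.~Henzinger and O.~Kupferman. Alternating-time temporal logic. \emph{J. ACM} 49(5), 2002.
\bibitem{CKP} C.~C\^irstea, C.~Kupke and D.~Pattinson. EXPTIME tableaux for the coalgebraic $\mu$-calculus. \emph{Log. Methods Comput. Sci.} 7(3), 2011.
\bibitem{DH} G.~D'Agostino and M.~Hollenberg. Logical questions concerning the $\mu$-calculus: interpolation, Lyndon and {\L}o\'s--Tarski. \emph{J. Symb. Log.} 65(1), 2000.
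\bibitem{EJ} E.~A.~Emerson and C.~S.~Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS 1991}.
\bibitem{EV} S.~Enqvist and Y.~Venema. Disjunctive bases: normal forms and model theory for modal logics. \emph{Log. Methods Comput. Sci.} 15(1), 2019; corrected version 2022, arXiv:1710.10706.
\bibitem{FLV} G.~Fontaine, R.~Leal and Y.~Venema. Automata for coalgebras: an approach using predicate liftings. In \emph{ICALP 2010}.
\bibitem{G1} S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild. Identity-preserving lax extensions and where to find them. In \emph{STACS 2025}; arXiv:2410.14440.
\bibitem{G2} S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild. Relators and notions of simulation revisited. arXiv:2502.01790, 2025.
\bibitem{GS} D.~Gor\'in and L.~Schr\"oder. Simulations and bisimulations for coalgebraic modal logics. In \emph{CALCO 2013}.
\bibitem{GTW} E.~Gr\"adel, W.~Thomas and T.~Wilke, editors. \emph{Automata, Logics, and Infinite Games}. LNCS 2500, Springer, 2002.
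\bibitem{JW} D.~Janin and I.~Walukiewicz. Automata for the modal $\mu$-calculus and related results. In \emph{MFCS 1995}.
\bibitem{KV} C.~Kupke and Y.~Venema. Coalgebraic automata theory: basic results. \emph{Log. Methods Comput. Sci.} 4(4), 2008.
\bibitem{Kur} T.~Kurahashi. Uniform Lyndon interpolation property in propositional modal logics. \emph{Arch. Math. Logic} 59, 2020.
\bibitem{MSV} J.~Marti, F.~Seifan and Y.~Venema. Uniform interpolation for coalgebraic fixpoint logic. In \emph{CALCO 2015}, LIPIcs 35, 238--252; arXiv:1503.02319.
\bibitem{MV} J.~Marti and Y.~Venema. Lax extensions of coalgebra functors and their logic. \emph{J. Comput. Syst. Sci.} 81(5), 2015.
\bibitem{Pat} D.~Pattinson. The logic of exact covers: completeness and uniform interpolation. In \emph{LICS 2013}.
\bibitem{Pitts} A.~M.~Pitts. On an interpretation of second order quantification in first order intuitionistic propositional logic. \emph{J. Symb. Log.} 57(1), 1992.
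\bibitem{SP} L.~Schr\"oder and D.~Pattinson. PSPACE bounds for rank-1 modal logics. \emph{ACM Trans. Comput. Log.} 10(2), 2009.
\bibitem{SSP} F.~Seifan, L.~Schr\"oder and D.~Pattinson. Uniform interpolation in coalgebraic modal logic. In \emph{CALCO 2017}, LIPIcs 72, 21:1--21:16.
\bibitem{Ven} Y.~Venema. Automata and fixed point logic: a coalgebraic perspective. \emph{Inf. Comput.} 204(4), 2006.
\end{thebibliography}

\end{document}
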